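\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setlist[enumerate]{itemsep=3pt,topsep=4pt,leftmargin=2em,label=(\roman*)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{openq}{Open Question}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\VC}{\operatorname{VC}}
\newcommand{\Ldim}{\operatorname{Ldim}}
\newcommand{\TD}{\operatorname{TD}}
\newcommand{\RTD}{\operatorname{RTD}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cC}{\mathcal C}
\newcommand{\fpt}{\textnormal{\textsf{FPT}}}
\newcommand{\wone}{\textnormal{\textsf{W[1]}}}
\newcommand{\ETH}{\textnormal{\textsf{ETH}}}
\newcommand{\GapETH}{\textnormal{\textsf{Gap-ETH}}}
\newcommand{\PIH}{\textnormal{\textsf{PIH}}}
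\newcommand{\LOGSNP}{\textnormal{\textsf{LOGSNP}}}
\newcommand{\Clique}{\textnormal{\textsc{Clique}}}
\newcommand{\SetCover}{\textnormal{\textsc{SetCover}}}
\title{FPT Inapproximability for the VC, Littlestone,\\ and Recursive Teaching Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that approximating the VC dimension or the Littlestone dimension of an
explicit concept class within any constant below $2$ is $\wone$-hard and
\LOGSNP-hard. Earlier worst-case hardness of approximation for these measures
assumed randomized \ETH{} (Manurangsi and Rubinstein, 2017) or \GapETH{}
(Manurangsi, 2023). The constant $2$ is a threshold: for either measure and
every constant $\rho>2$, the absence of an FPT $\rho$-approximation is
\emph{equivalent} to the parameterized inapproximability hypothesis. For the
recursive teaching dimension we prove $\wone$-hardness of a $K$ versus
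$\Omega(\log N/\log\log N)$ gap on inputs of size $N$, which nearly matches the
trivial approximation ratio $\log N$.

\smallskip
The reductions are deterministic and use no PCP theorem. Following the
$k$-\SetCover{} reduction of Guruswami and Ren (2026), they list every hash
function from a small family together with every template over the hashed
alphabet. The factor $2$ comes from assigning a Hamming ball of patterns to
each constraint. One violated constraint removes its ball, and this nearly
halves the dimension.
\end{abstract}

\section{Introduction}\label{sec:intro}

How hard a concept class is to learn is governed by its combinatorial
dimensions. The VC dimension~\cite{vc71} determines the sample complexity of
PAC learning~\cite{behw89}. The Littlestone dimension is the optimal mistake
bound in online learning~\cite{lit88}. The recursive teaching
dimension~\cite{zlhz11,dfsz14} measures how many examples a cooperating teacher
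must supply. If the class is given as a Boolean matrix with $N$ entries, all
three are at most $\log_2N$ and can be computed in time $N^{O(\log N)}$.
Papadimitriou and Yannakakis~\cite{py96} introduced the classes
$\LOGSNP\subseteq\mathsf{LOGNP}$ for problems of this kind, and proved that
computing the VC dimension is $\mathsf{LOGNP}$-complete. Frances and
Litman~\cite{fl98} showed that the Littlestone dimension is at least as hard.

Parameterized complexity asks whether a dimension can be compared with a target
$K$ in time $f(K)N^{O(1)}$ for a computable $f$, that is, by an FPT algorithm.
For the VC dimension the exact problem is $\wone$-complete~\cite{def93,df99}.
Thus $\wone\ne\fpt$ is the weakest assumption from which one can hope to
exclude an FPT approximation.

The known lower bounds for approximation assume more. Under the randomized
Exponential Time Hypothesis (\ETH), Manurangsi and Rubinstein~\cite{mr17}
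excluded polynomial-time approximation of the VC dimension within
$2-\varepsilon$, and of the Littlestone dimension within some constant above
$1$. Manurangsi~\cite{man23} raised both factors to $o(\log N)$, assuming
either randomized \GapETH{} or the Strongish Planted Clique Hypothesis. For the
recursive teaching dimension he proved an \ETH{} lower bound on exact
computation~\cite{man24}; we know of no hardness of approximation for it. The
choice of assumption has become pressing, because subexponential-time
algorithms for 3-SAT have recently been reported (see the introduction
of~\cite{clique26}). Such an algorithm refutes all the worst-case hypotheses in
this paragraph. To our knowledge, the following question was open for every
constant factor above $1$.

\begin{openq}
Is it $\wone$-hard to approximate the VC dimension, the Littlestone dimension,
or the recursive teaching dimension?
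\end{openq}

\paragraph{Our results.}
The answer is yes for all three. Since $\VC(\cC)\le\Ldim(\cC)$, one gap problem
covers the first two measures.

\begin{theorem}\label{thm:main}
For every constant $\rho\in[1,2)$, it is $\wone$-hard, with parameter $K$, to
distinguish $\VC(\cC)\ge K$ from $\Ldim(\cC)<K/\rho$.
\end{theorem}

The reduction increases the parameter only linearly, and it runs in polynomial
time when the parameter is logarithmic. This gives two more lower bounds.

\begin{theorem}\label{thm:time}
For every constant $\rho\in[1,2)$, the problem in Theorem~\ref{thm:main} is
\LOGSNP-hard under deterministic polynomial-time reductions. Moreover, an
$f(K)N^{o(K)}$-time algorithm for it would give a $g(k)n^{o(k)}$-time algorithm
for $k$-\Clique{} on $n$-vertex graphs.
\end{theorem}

We do not pass the factor $2$ under $\wone\ne\fpt$. The next theorem shows that
doing so is exactly the problem of deriving the parameterized inapproximability
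hypothesis (\PIH)~\cite{lrsz20} from $\wone\ne\fpt$. An equivalence of this
type was proved for maximum coverage in~\cite{klm24}.

\begin{theorem}\label{thm:pih}
For every constant $\rho>2$, the following are equivalent.
\begin{enumerate}
\item \PIH{} holds.
\item The VC dimension has no FPT $\rho$-approximation.
\item The Littlestone dimension has no FPT $\rho$-approximation.
\end{enumerate}
\end{theorem}

For the recursive teaching dimension there is no such threshold, and
$\wone\ne\fpt$ already gives an almost logarithmic gap.

\begin{theorem}\label{thm:rtd}
There is a constant $\delta>0$ for which it is $\wone$-hard, with parameter
$K$, to distinguish
\[
 \RTD(\cC)\le K\qquad\text{from}\qquad
 \RTD(\cC)>\max\Bigl\{K,\ \frac{\delta\log N}{\log\log N}\Bigr\}.
\]
Unless $\wone=\fpt$, the recursive teaching dimension has no FPT approximation
within $g(K)(\log N)^{1-\varepsilon}$, for any computable $g$ and any constant
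$\varepsilon\in(0,1]$.
\end{theorem}

Table~\ref{tab:comparison} places these results beside the earlier ones.

\begin{table}[htbp]
\centering\small
\begin{tabular}{lllll}
\toprule
Measure & Assumption & Factor excluded & Time excluded & Reference\\
\midrule
$\VC$ & randomized \ETH & $2-\varepsilon$ & $N^{O(1)}$ & \cite{mr17}\\
$\Ldim$ & randomized \ETH & some constant $>1$ & $N^{O(1)}$ & \cite{mr17}\\
$\VC$, $\Ldim$ & randomized \GapETH & $o(\log N)$ & $N^{O(1)}$ & \cite{man23}\\
$\RTD$ & \ETH & exact & $N^{o(\log N)}$ & \cite{man24}\\
\midrule
$\VC$, $\Ldim$ & $\wone\ne\fpt$ & $2-\varepsilon$ & $f(K)N^{O(1)}$
 & Theorem~\ref{thm:main}\\
$\VC$, $\Ldim$ & $\LOGSNP\not\subseteq\mathsf P$ & $2-\varepsilon$ & $N^{O(1)}$
 & Theorem~\ref{thm:time}\\
$\VC$, $\Ldim$ & \PIH{} (necessary) & every constant & $f(K)N^{O(1)}$
 & Theorem~\ref{thm:pih}\\
$\RTD$ & $\wone\ne\fpt$ & $(\log N)^{1-\varepsilon}$ & $f(K)N^{O(1)}$
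 & Theorem~\ref{thm:rtd}\\
\bottomrule
\end{tabular}
\caption{Worst-case hardness for explicit concept classes. The
papers~\cite{mr17,man23} also prove superpolynomial running-time bounds under
their assumptions.}
\label{tab:comparison}
\end{table}

\paragraph{Connection to parameterized set cover.}
Guruswami and Ren~\cite{gr26} obtain a near-logarithmic gap for $k$-\SetCover{}
by creating one object for each pair of a hash function and a
\emph{template}, a small structure over the hashed alphabet. (Lin and
Zheng~\cite{lz26} proved a similar gap independently.) All templates can be
listed, and any small configuration of labels is copied faithfully by one of
them. We use this scheme three times. In Section~\ref{sec:main} the pairs are
the points of the domain, and in Section~\ref{sec:pih} they are the concepts.
In both sections a template is a hashed assignment; comparing labels with
hashed assignments goes back to~\cite{klm19,lin19,kn21}. In
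Section~\ref{sec:rtd} the templates are the clique-free graphs
of~\cite{gr26}. We also take from~\cite{mr17} the idea that the pattern
realized by a concept should select the constraints it checks.

\paragraph{Proof overview.}
We sketch Theorem~\ref{thm:main} for a $k$-\Clique{} instance $G=(V,E)$. Take
$K=O(k)$ hash functions $\phi_u:V\to[Q]$ such that any $k$ of the hash values
determine a vertex. The range can be made so small that all templates
$z\in[Q]^k$ can be listed. The points are the pairs $(u,z)$. A clique
$(a_1,\dots,a_k)$ is meant to yield the shattered set
\[
 \bigl\{\,(u,(\phi_u(a_1),\dots,\phi_u(a_k))):u\in[K]\,\bigr\}.
\]

To each pair $e=\{i,j\}\subseteq[k]$ we assign a Hamming ball
$B_e\subseteq\{0,1\}^K$ of radius $(\frac12-\varepsilon)K$. A concept consists
of a pattern $T\in\{0,1\}^K$ and, for every ball $B_{\{i,j\}}$ containing $T$,
an edge of $G$ claimed to be $a_ia_j$. It contains $(u,z)$ if $T_u=1$ and the
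claimed vertices hash to the corresponding entries of $z$. By the Johnson
bound, the centers can be placed so that each $T$ lies in
$O(1/\varepsilon^2)$ balls. Hence a concept names only a constant number of
edges, and all concepts can be listed too.

Suppose $G$ has no $k$-clique. After $O(k)$ positive examples, at most one
vertex can still be claimed for each position $i$. Some pair $e$ then has no
edge available, so no pattern in $B_e$ is left. This ball is an exponentially
small part of the cube. However, agreeing with its center on \emph{any}
$(\frac12+\varepsilon)K$ coordinates forces a pattern into it. So little more
than half of the coordinates can be shattered, even adaptively.

The same picture explains Theorem~\ref{thm:pih}. By the Sauer--Shelah lemma, a
class that realizes most patterns approximately has dimension close to $K/2$ or
more. A gap beyond $2$ therefore forces a constant fraction of the shattering
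conditions to fail, and these conditions form a 2-CSP.

\section{Preliminaries}\label{sec:prelim}

Logarithms are binary. A \emph{concept class} is a nonempty family $\cC$ of
subsets of a finite domain $X$. It is given by its incidence matrix, of size
$N=|X||\cC|$. We identify a concept $c$ with its indicator function. For a
string $T$, the prefix $T_1\cdots T_{u-1}$ is written $T_{<u}$.

\begin{definition}[VC and Littlestone dimensions]
A set $S\subseteq X$ is \emph{shattered} if every subset of $S$ equals
$c\cap S$ for some $c\in\cC$. The largest size of a shattered set is
$\VC(\cC)$.

A \emph{mistake tree} of depth $D$ assigns a point $x_s\in X$ to every binary
string $s$ of length less than $D$, so that for every $T\in\{0,1\}^D$ some
$c\in\cC$ satisfies $c(x_{T_{<u}})=T_u$ for all $u\in[D]$. The largest depth of
a mistake tree is $\Ldim(\cC)$.
\end{definition}

We view a root-to-leaf path as a sequence of points, each of which we
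\emph{answer} with $0$ or $1$. The definition guarantees the following.
\begin{equation}\tag{$*$}\label{eq:both}
 \text{At each step, both answers are given by concepts that agree with all
 earlier answers.}
\end{equation}

\begin{definition}[Recursive teaching dimension~\cite{zlhz11,dfsz14}]
For $c\in\cC$, let $\TD(c,\cC)$ be the least size of a set $S\subseteq X$ on
which $c$ differs from every other concept of $\cC$. Then
\[
 \RTD(\cC)=\max_{\emptyset\ne\cC'\subseteq\cC}\ \min_{c\in\cC'}\TD(c,\cC').
\]
\end{definition}

An \emph{FPT $\rho$-approximation} for $\VC$ or $\Ldim$ receives $(\cC,K)$ and
distinguishes dimension at least $K$ from dimension less than $K/\rho$, in time
$f(K)N^{O(1)}$. For $\RTD$ it distinguishes dimension at most $K$ from
dimension greater than $\rho K$. A polynomial-time algorithm that estimates the
dimension within a factor $\rho$ yields such a distinguisher.

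\begin{definition}[2-DNF systems and 2-CSP]
A \emph{2-DNF system} $\Gamma$ has variables $1,\dots,k$, an alphabet $\Sigma$
of $n$ labels, and $m$ constraints. A constraint is an explicit list of
\emph{terms}, and a term is a partial assignment to at most two variables. A
partial or total assignment \emph{satisfies} a constraint if it extends one of
its terms. The system is \emph{satisfiable} if one assignment satisfies all
constraints.

A \emph{2-CSP} is a system in which all terms of a constraint are defined on
the same pair of variables, and different constraints use different pairs. Its
\emph{value} is the largest fraction of constraints satisfied by an assignment.
\end{definition}

\begin{definition}[\PIH{}~\cite{lrsz20}, in its algorithmic form]
There is a constant $\eta>0$ such that no FPT algorithm, with parameter $k$,
distinguishes satisfiable 2-CSPs from 2-CSPs of value less than $1-\eta$.
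\end{definition}

We use two known hardness results: $k$-\Clique{} is $\wone$-hard~\cite{df99},
and deciding whether an $n$-vertex graph has a dominating set of size at most
$\log n$ is \LOGSNP-hard~\cite{py96}. We also use the following standard
facts. Here $\mathrm H$ is the binary entropy function and
$\binom K{\le d}=\sum_{j\le d}\binom Kj$, so that
$\binom K{\le\gamma K}\le2^{\mathrm H(\gamma)K}$ for $\gamma\le1/2$.

\begin{lemma}\label{lem:known}
\leavevmode
\begin{enumerate}
\item \textup{(Sauer~\cite{sau72}, Shelah~\cite{she72})} For any points
$x_1,\dots,x_K$, there are at most $\binom K{\le\VC(\cC)}$ distinct strings
$(c(x_1),\dots,c(x_K))$ with $c\in\cC$.
\item \textup{(Littlestone~\cite{lit88})} There is a deterministic rule that
predicts the label of each point in a sequence from that point and the earlier
labeled points, and errs at most $\Ldim(\cC)$ times whenever the labels come
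from a concept of $\cC$.
\item \textup{(Perfect hashing~\cite{ayz95})} For a nonempty finite set $W$ and
an integer $t\ge1$, one can construct in time $2^{O(t)}|W|^{O(1)}$ a family of
$2^{O(t)}\log(2|W|)$ maps $W\to[t]$ such that every set of at most $t$ elements
is mapped injectively by some member.
\end{enumerate}
\end{lemma}

The last two lemmas are textbook coding arguments (Reed--Solomon codes, the
Gilbert--Varshamov construction, and the Johnson bound). We include proofs to
fix the parameters.

\begin{lemma}[Hash functions with few collisions]\label{lem:hash}
Let $|\Sigma|=n$ and $1\le k\le L$. There are maps
$\phi_1,\dots,\phi_L:\Sigma\to[Q]$ such that any two distinct labels collide
under fewer than $k$ of them. They can be constructed
\begin{enumerate}
\item with $Q^k\le(4L)^kn$, in time $(Ln)^{O(1)}$; or
\item with $Q^k\le4^Ln$, in time $(4^Ln)^{O(L/k)}$.
\end{enumerate}
\end{lemma}
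\begin{proof}
For (i), let $Q$ be a prime between $\max\{L,n^{1/k}\}$ and four times this
number. Identify the labels with distinct polynomials of degree less than $k$
over $\mathbb F_Q$, and evaluate them at $L$ distinct points.

For (ii), let $Q=\lceil(2^Ln)^{1/k}\rceil$, so $2^Ln\le Q^k\le4^Ln$. At most
$\binom LkQ^{L-k}\le Q^L/n$ words of $[Q]^L$ agree with a given word in $k$ or
more positions. A greedy scan of $[Q]^L$ therefore finds $n$ words that
pairwise agree in fewer than $k$ positions. Give one word to each label, and
let $\phi_u$ return its $u$-th symbol.
\end{proof}

\begin{lemma}[Balls with bounded overlap]\label{lem:balls}
Let $0<\varepsilon<1/2$ and $m\le\exp(2\varepsilon^4K)$. In time $2^{O(K)}$ one
can find $w^1,\dots,w^m\in\{0,1\}^K$ such that every string lies in at most
$1/(2\varepsilon^2)$ of the sets
\[
 B_e=\{T\in\{0,1\}^K:\ T\text{ agrees with }w^e\text{ in at least }
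 (\tfrac12+\varepsilon)K\text{ positions}\}.
\]
\end{lemma}
\begin{proof}
Regard the strings as $\pm1$ vectors. By Hoeffding's inequality, at most an
$\exp(-2\varepsilon^4K)$ fraction of all vectors have inner product greater
than $2\varepsilon^2K$ with a given one. So we can greedily choose $m$ vectors
with pairwise inner products at most $2\varepsilon^2K$.

Suppose $T$ lies in $\ell\ge1$ balls, and let $w$ be the sum of their centers.
Each of these centers has inner product at least $2\varepsilon K$ with $T$. By
Cauchy--Schwarz,
\[
 (2\varepsilon K\ell)^2\le\langle T,w\rangle^2\le K\|w\|^2
 \le K(\ell K+2\varepsilon^2K\ell^2).
\]
This rearranges to $2\varepsilon^2\ell\le1$.
\end{proof}

\section{A Reduction from 2-DNF Systems to the VC and Littlestone Dimensions}
\label{sec:main}

Fix $\varepsilon\le1/4$ such that $1/\varepsilon$ is an integer. Let $\Gamma$
be a 2-DNF system with $k$ variables, alphabet $\Sigma$, and $m\le2^k$
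constraints. Put $K=k/\varepsilon^4$.

\paragraph{The construction.}
Take $\phi_1,\dots,\phi_K:\Sigma\to[Q]$ from Lemma~\ref{lem:hash}(ii). Since
$m\le\exp(2k)=\exp(2\varepsilon^4K)$, Lemma~\ref{lem:balls} supplies a center
$w^e$ and a ball $B_e$ for each constraint $e$. A \emph{template} is a vector
$z\in[Q]^k$. The domain has one point for each hash function and each template:
\[
 X=[K]\times[Q]^k.
\]
Let $T\in\{0,1\}^K$, and let $\alpha$ be a partial assignment to at most
$1/\varepsilon^2$ variables. Call the pair $(T,\alpha)$ \emph{admissible} if
$\alpha$ satisfies every constraint $e$ with $T\in B_e$. The class $\cC$
consists of the concepts
\begin{equation}\label{eq:concept}
 c_{T,\alpha}=\{(u,z)\in X:\ T_u=1\text{ and }z_i=\phi_u(\alpha_i)
 \text{ for all }i\in\dom\alpha\}
\end{equation}
for all admissible pairs. Different pairs may define the same concept; this
does not affect the analysis.

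\paragraph{Completeness.}
Let $a\in\Sigma^k$ satisfy $\Gamma$, and put
\[
 x_u=(u,(\phi_u(a_1),\dots,\phi_u(a_k)))\qquad\text{for }u\in[K].
\]
Fix $T\in\{0,1\}^K$. For each $e$ with $T\in B_e$, choose a term of $e$ that
$a$ extends. There are at most $1/(2\varepsilon^2)$ such constraints, so the
chosen terms involve at most $1/\varepsilon^2$ variables. Let $\alpha$ be the
restriction of $a$ to these variables. Then $(T,\alpha)$ is admissible, and
$c_{T,\alpha}(x_u)=T_u$ for every $u$. Hence $\{x_1,\dots,x_K\}$ is shattered
and $\VC(\cC)\ge K$.

\paragraph{Soundness.}
Let $\Gamma$ be unsatisfiable, and consider a mistake tree of depth $D$. We
choose a root-to-leaf path and bound its length.

At any moment, an admissible pair is a \emph{survivor} if its concept agrees
with all answers so far. A label $b$ is \emph{viable} for variable $i$ if
$\phi_u(b)=z_i$ for every point $(u,z)$ answered $1$ so far. A variable is
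\emph{alive} if it has a viable label, and a step \emph{kills} it if the step
removes its last viable label. At most $k$ steps kill a variable. By
\eqref{eq:concept}, a survivor assigns only viable labels. In particular, it
assigns only variables that are alive.

\smallskip\noindent\emph{First phase.}
Answer $1$ until points with $k$ different indices $u$ have been answered.
Consider a step at a point $(u,z)$ whose index already occurred, at a point
$(u,z')$. Every survivor's concept contains $(u,z')$. If $z_i=z'_i$ for all
alive $i$, then every survivor's concept contains $(u,z)$ as well, contrary to
\eqref{eq:both}. So $z_i\ne z'_i$ for some alive $i$, and answering $1$ kills
$i$. Thus all but at most $k$ steps of this phase kill a variable. If we reach
a leaf during this phase, then $D\le2k$.

\smallskip\noindent\emph{Second phase.}
By Lemma~\ref{lem:hash}, each variable now has at most one viable label. Let
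$a\in\Sigma^k$ give each alive variable its viable label, and give the other
variables arbitrary labels. Fix a constraint $e$ that $a$ violates. For every
present or future survivor $(T,\alpha)$, the assignment $\alpha$ is a
restriction of $a$, so it does not satisfy $e$. Admissibility gives
\begin{equation}\label{eq:outside}
 T\notin B_e\qquad\text{for every survivor }(T,\alpha).
\end{equation}
Answer each remaining point $(u,z)$ as follows.
\begin{enumerate}
\item If $z_i\ne\phi_u(a_i)$ for some variable $i$ that is still alive, answer
$1$. This kills $i$.
\item Otherwise answer $w^e_u$, and call the step \emph{clean}.
\end{enumerate}
At a clean step, every survivor has $c_{T,\alpha}(u,z)=T_u$. After the step,
every survivor therefore has $T_u=w^e_u$. By \eqref{eq:both}, no later clean
step can have the same index $u$.

At the leaf there is a survivor $(T,\alpha)$. Its pattern $T$ agrees with $w^e$
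at the indices of all clean steps, and these indices are distinct. By
\eqref{eq:outside}, there are fewer than $(\frac12+\varepsilon)K$ clean steps.
At most $2k$ steps of the whole path are not clean. Whichever phase ends the
path, we obtain
\[
 D<2k+(\tfrac12+\varepsilon)K\le(\tfrac12+2\varepsilon)K.
\]
Hence $\Ldim(\cC)<(\frac12+2\varepsilon)K$.

\paragraph{Construction time.}
There are $KQ^k\le K4^Kn$ points and at most $2^K(kn+1)^{1/\varepsilon^2}$
pairs $(T,\alpha)$. The hash functions take time $(4^Kn)^{O(1/\varepsilon^4)}$
to construct, and the balls take time $2^{O(K)}$. The incidence matrix is
therefore computed in time
\begin{equation}\label{eq:time}
 (2^k|\Gamma|)^{O_\varepsilon(1)},
\end{equation}
where $|\Gamma|\ge n$ is the length of the input.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\varepsilon$ with $\frac12+2\varepsilon\le1/\rho$. Given a graph $G$
and $k\ge2$, let $\Sigma=V(G)$. For each pair of variables, introduce a
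constraint whose terms assign them the two ends of an edge. This system has
$\binom k2\le2^k$ constraints, and it is satisfiable exactly when $G$ has a
$k$-clique. By \eqref{eq:time}, the construction above is an FPT reduction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:time}]
The preceding reduction has $K=O_\varepsilon(k)$ and
$N\le(2^kn)^{O_\varepsilon(1)}$, which gives the statement about running times.

For \LOGSNP-hardness, let $G$ have $n\ge2$ vertices. Put $\Sigma=V(G)$ and
$k=\lfloor\log n\rfloor+1$. For each vertex $v$, introduce a constraint whose
terms assign to one of the first $k-1$ variables a vertex of the closed
neighborhood of $v$. There are $n\le2^k$ constraints. They are satisfiable
exactly when $G$ has a dominating set of size at most $\log n$. Since
$2^k\le2n$, the time \eqref{eq:time} is polynomial.
\end{proof}

\section{Reductions to and from Gap 2-CSP}\label{sec:pih}

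Fix constants $\rho>2$ and $\eta\in(0,1)$. We first reduce a 2-CSP $\Gamma$
with gap $\eta$ to a concept class with gap $\rho$. The two sides exchange
roles: points now carry labels, and concepts carry templates. The converse
reduction is given in the proof of Theorem~\ref{thm:pih} below.

\paragraph{The construction.}
Let $\Gamma$ have $k$ variables and $m\ge1$ constraints. Choose a constant $r$
with $(1-\eta)^r\le1/(2\rho)$. Put
\[
 U=[m]^r\times[\lfloor4\rho k\rfloor+1],\qquad K=|U|>4\rho k.
\]
Each $u\in U$ names $r$ constraints. The points are the pairs $(u,\alpha)$,
where $\alpha$ is defined on exactly the variables of these constraints and
satisfies all of them.

Apply Lemma~\ref{lem:hash}(i) with $L=2^K$ to get a hash function
$\phi_T:\Sigma\to[Q]$ for every $T\in\{0,1\}^U$. For each $T$ and each template
$z\in[Q]^k$, the class $\cC$ has the concept
\[
 c_{T,z}=\{(u,\alpha):\ T_u=1\text{ and }z_i=\phi_T(\alpha_i)
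 \text{ for all }i\in\dom\alpha\}.
\]

\paragraph{Completeness.}
Let $a$ satisfy $\Gamma$. For each $u\in U$, let $x_u$ be the point with index
$u$ whose assignment is a restriction of $a$. Given $T$, take
$z_i=\phi_T(a_i)$. Then $c_{T,z}(x_u)=T_u$ for every $u$, so $\VC(\cC)\ge K$.

\paragraph{Soundness.}
Let $\Gamma$ have value less than $1-\eta$. In a mistake tree of depth $D$,
answer $1$ at every step, and let $p_1,\dots,p_D$ be the points visited. They
are distinct by \eqref{eq:both}. Call $(T,z)$ a survivor if $c_{T,z}$ contains
all points answered so far.

Let $j$ be largest such that the assignments in $p_1,\dots,p_j$ have a common
extension $a\in\Sigma^k$. These points have distinct indices, since an index
and $a$ together determine the point. The assignment $a$ satisfies all
constraints named by these indices. Hence
\[
 j\le(1-\eta)^rK\le K/(2\rho).
\]

Suppose $D>j$. Then $p_{j+1}$ and an earlier point give different labels to
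some variable. From step $j+1$ on, these two labels collide under $\phi_T$ for
every survivor $(T,z)$. So at most $k-1$ strings $T$ occur among the survivors.

At most $k$ of the later steps involve a variable that has not appeared before.
Consider any other later step. Survivors with the same $T$ have the same $z_i$
for every variable $i$ that has appeared, so their concepts agree at the
current point. By \eqref{eq:both}, the step eliminates some survivor, and hence
all survivors with the same $T$. This happens at most $k-1$ times. Therefore
\[
 D\le j+1+k+(k-1)\le\frac K{2\rho}+2k<\frac K\rho,
\]
and $\Ldim(\cC)<K/\rho$.

\paragraph{Construction time.}
Since $m\le\binom k2$, the number $K$ is bounded by a function of $k$. There
are at most $Kn^{2r}$ points and at most $2^K(4\cdot2^K)^kn$ concepts. As $r$
is constant, the reduction runs in FPT time.

\begin{proof}[Proof of Theorem~\ref{thm:pih}]
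The reduction above, with the constant $\eta$ from \PIH, shows that (i) implies
(ii) and (iii).

Now suppose \PIH{} fails. We give an FPT $\rho$-approximation for each measure.
Since $\rho>2$, we can fix $\eta\in(0,1/4)$ and $K_0$ such that
\begin{equation}\label{eq:entropy}
 2^{\mathrm H(2\eta)K}\cdot2^{\mathrm H(1/\rho)K}<2^{K-1}
 \qquad\text{for all }K\ge K_0.
\end{equation}
For $K<K_0$, exhaustive search solves the problem exactly in polynomial time.
Let $K\ge K_0$, and assume $X\ne\emptyset$.

Build a 2-CSP over the alphabet $X\sqcup\cC$. It has a concept variable $c_T$
for each $T\in\{0,1\}^K$. For the VC dimension, it has point variables
$x_1,\dots,x_K$ and the constraints
\[
 c_T(x_u)=T_u\qquad(T\in\{0,1\}^K,\ u\in[K]).
\]
For the Littlestone dimension, it has a point variable $x_s$ for each binary
string $s$ of length less than $K$, and the constraints
\[
 c_T(x_{T_{<u}})=T_u\qquad(T\in\{0,1\}^K,\ u\in[K]).
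\]
A label of the wrong type violates all constraints on its variable, so we may
restrict attention to assignments with the right types. Each instance has at
most $2^{K+1}$ variables. It is satisfiable if the relevant dimension is at
least $K$.

We claim that its value is less than $1-\eta$ if the dimension $d$ is less than
$K/\rho$. Suppose some assignment violates at most an $\eta$ fraction of the
constraints. Let $F_T\subseteq[K]$ be the set of $u$ for which constraint
$(T,u)$ is violated, and call $T$ \emph{good} if $|F_T|\le2\eta K$. By Markov's
inequality, at least $2^{K-1}$ strings are good. We now count them in each
case.

For the VC dimension, $T$ is determined by $F_T$ and the string
$(c_T(x_1),\dots,c_T(x_K))$. By Lemma~\ref{lem:known}(i), there are at most
$\binom K{\le d}$ choices for this string.

For the Littlestone dimension, we use the counting argument of Ben-David,
P\'al, and Shalev-Shwartz~\cite{bps09}. Run the rule of
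Lemma~\ref{lem:known}(ii) on the points $x_{T_{<1}},\dots,x_{T_{<K}}$, labeled
by $c_T$. Let $A_T$ be the set of steps at which it errs, so $|A_T|\le d$. The
pair $(A_T,F_T)$ determines $T$, one bit at a time. Indeed, suppose $T_{<u}$
and the first $u-1$ labels are known. They determine the $u$-th point and the
prediction for it. Then $A_T$ gives its true label, and $F_T$ gives $T_u$.

In both cases the number of good strings is at most
$\binom K{\le2\eta K}\binom K{\le d}$, which is less than $2^{K-1}$ by
\eqref{eq:entropy}. This contradiction proves the claim. Since \PIH{} fails,
some FPT algorithm distinguishes satisfiable 2-CSPs from those of value less
than $1-\eta$. Running it on the two instances gives the two approximations.
\end{proof}

\section{A Reduction from $k$-Clique to the Recursive Teaching Dimension}
\label{sec:rtd}

Teaching one concept is a set cover problem. To make the recursive teaching
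dimension large, however, every concept of some subclass must be hard to teach.
We therefore give each concept its own copy of the input graph. On all the
other copies, the concept follows a clique-free template from~\cite{gr26}.

\paragraph{The construction.}
Let $G=(V,E)$ have $n$ vertices, where $n$ exceeds a suitable constant, and let
$k\ge3$. Fix a vertex $v_0\in V$. Put $K=\binom k2$,
$h=\lfloor\log n/\log\log n\rfloor$, and $M=n^A$, where the integer constant
$A$ is chosen below. The domain is
\[
 X=[M]\times(E\sqcup[h+1]).
\]
The points with first coordinate $b$ form \emph{block} $b$. Each block has an
\emph{edge point} $(b,vv')$ for every $vv'\in E$, and a \emph{marker} $(b,s)$
for every $s\in[h+1]$.

Let $\Phi$ be the family of maps $[M]\times V\to[2h]$ from
Lemma~\ref{lem:known}(iii). A \emph{template} is a pair $(H,J)$, where $H$ is a
simple graph on $[2h]$ with at most $h$ edges and no $k$-clique, and
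$J\subseteq[2h]\times[h+1]$ has at most $h$ elements. A \emph{name} is a tuple
$\nu=(\phi,H,J,j)$ with $\phi\in\Phi$, a template $(H,J)$, and $j\in[h+2]$.

The number of names is at most $2^{O(h\log h)}\log(2Mn)\le n^{a}\log(2Mn)$ for
an absolute integer constant $a$. Set $A=a+1$. For large $n$ there are then at
most $M$ names, and we give each name a different block as its \emph{home}.

The concept $c_\nu$ contains its entire home. In every other block $b$, it is
defined by
\begin{align*}
 (b,vv')\in c_\nu&\iff\{\phi(b,v),\phi(b,v')\}\in E(H),\\
 (b,s)\in c_\nu&\iff(\phi(b,v_0),s)\in J.
\end{align*}
Let $\cC$ consist of these concepts. Since $|J|\le h$, the home is the only
block in which $c_\nu$ contains all $h+1$ markers. Different names therefore
define different concepts.

\paragraph{Completeness.}
Suppose $G$ has a $k$-clique. Given $c_\nu$, let $S$ consist of the $K$ edge
points of this clique in the home of $\nu$. Then $S\subseteq c_\nu$. Any other
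name $\nu'=(\phi',H',J',j')$ has a different home. If $S\subseteq c_{\nu'}$,
then $\phi'$ would map the $k$ clique vertices in this block to pairwise
adjacent vertices of $H'$. This is impossible, because $H'$ is simple and has
no $k$-clique. Thus $S$ separates $c_\nu$ from all other concepts, in $\cC$ and
in every subclass. It follows that $\RTD(\cC)\le K$.

\paragraph{Soundness.}
Suppose $G$ has no $k$-clique. Take any $c\in\cC$ and any $S\subseteq X$ with
$|S|\le h$. Let $W\subseteq[M]\times V$ consist of $(b,v)$ and $(b,v')$ for
each edge point $(b,vv')\in S$, and of $(b,v_0)$ for each marker $(b,s)\in S$.
Then $|W|\le2h$, so some $\phi\in\Phi$ is injective on $W$. Define
\begin{align*}
 E(H)&=\bigl\{\{\phi(b,v),\phi(b,v')\}:(b,vv')\in S\cap c\bigr\},\\
 J&=\bigl\{(\phi(b,v_0),s):(b,s)\in S\cap c\bigr\}.
\end{align*}
Apart from isolated vertices, $H$ is isomorphic to a subgraph of $M$ disjoint
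copies of $G$. So it has no $k$-clique, and $(H,J)$ is a template.

By injectivity, different points of $S$ have different images. Hence, for every
$j\in[h+2]$, the concept named $(\phi,H,J,j)$ agrees with $c$ at all points of
$S$ outside its own home. At most $h$ of these $h+2$ concepts have a home that
meets $S$, and at most one of them is $c$. So some concept other than $c$
agrees with $c$ on $S$. We conclude that $\TD(c,\cC)>h$ for every $c\in\cC$,
and therefore $\RTD(\cC)>h$.

\paragraph{Construction time.}
A graph on $[2h]$ is tested for a $k$-clique in time $2^{O(h)}$, so all
templates are listed in time $2^{O(h\log h)}=n^{O(1)}$. The family $\Phi$ and
the incidence matrix also take time $n^{O(1)}$. In particular,
$n\le N\le n^{O(1)}$. Hence $h\ge\delta\log N/\log\log N$ for an absolute
constant $\delta>0$.

\begin{proof}[Proof of Theorem~\ref{thm:rtd}]
If $h<K$, then $n$ is bounded by a computable function of $k$. In that case we
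solve the instance by exhaustive search and output a fixed instance with the
same answer. Otherwise the construction gives $\RTD(\cC)\le K$ when $G$ has a
$k$-clique, and
\[
 \RTD(\cC)>h\ge\max\{K,\ \delta\log N/\log\log N\}
\]
when it has none. This proves the first statement.

For the second, note that $h\ge Kg(K)(\log N)^{1-\varepsilon}$ once $n$ exceeds
a computable function of $k$. The assumed approximation would decide
$k$-\Clique{} on these instances, and exhaustive search decides the rest in FPT
time.
\end{proof}

\begingroup\small\raggedright
\endgroup
\end{document}
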